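\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=31mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\header}[1]{\medskip\noindent\textbf{\textit{#1}:}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rtw}{rtw}
\DeclareMathOperator{\ltw}{ltw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\load}{load}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

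\title{\bf\boldmath Optimal Product Structure for\\ $k$-Matching-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-matching-planar} if it can be drawn in the plane so that no edge is crossed by all the edges of a matching of size $k+1$. Hendrey, Karol and Wood proved that such a graph is a subgraph of the strong product of a path and a graph $H$ of bounded treewidth, provided that the drawing has a bounded number of pairwise crossing edges at each vertex. Their bound on the treewidth of $H$ is doubly exponential in $k$, even for simple drawings, and they asked whether the proviso is needed. We remove the proviso and show that $H$ can be chosen with treewidth at most $120(k+2)$. For drawings in a surface of Euler genus $g$ our bound is $12(g+10)(k+2)$, which is optimal up to a constant factor for all $g$ and $k$. The result is new even for $k$-planar graphs, where the previous bound was $\OO(k^5)$.

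The proof goes through a general theorem about graphs whose edges are routed in a graph of bounded genus. This theorem also gives linear bounds on the row treewidth of weak shallow minors of bounded genus graphs, and of string graphs of bounded degree. The latter proves a conjecture of Karol.
\end{abstract}

\section{Introduction}

The study of beyond planar graphs asks how much of the theory of planar graphs survives when a drawing is allowed to have crossings of a restricted kind. Product structure is a particularly useful property to keep, because many others follow from it. This paper determines, up to a constant factor, the best possible product structure theorem for $k$-matching-planar graphs, a class that contains most of the beyond planar classes known to have such a theorem.

\subsection{$k$-Matching-Planar Graphs}

Let $g,k\geq 0$ be integers. A graph is \defn{$(g,k)$-planar} if it has a drawing in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge. It is \defn{$(g,k)$-matching-planar} if it has a drawing in such a surface in which, for each edge $e$, every matching formed by edges that cross $e$ has size at most $k$. For $g=0$ these graphs are called \defn{$k$-planar} and \defn{$k$-matching-planar}. Drawings need not be simple: two edges may cross many times, and edges with a common endpoint may cross.

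The class of $k$-matching-planar graphs was named and studied by Hendrey, Karol and Wood~\cite{HKW}, after closely related definitions by Ackerman, Fox, Pach and Suk~\cite{AFPS} and by Merker, Scherzer, Schneider and Ueckerdt~\cite{MSSU}. It contains the $k$-planar graphs, the $\lfloor k/2\rfloor$-fan-bundle-planar graphs and, for $k\geq1$, the fan-planar graphs~\cite{HKW}. Its main difficulty is that $k$ gives no control on the number of crossings on an edge.

\subsection{Product Structure Theory}

A graph is \defn{contained} in another if it is isomorphic to a subgraph of it. The \defn{row treewidth} $\rtw(G)$ of a graph $G$ is the least $w$ such that $G$ is contained in the strong product $H\boxtimes P$ of a graph $H$ of treewidth at most $w$ and a path $P$~\cite{BDJMW}. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} proved that planar graphs have row treewidth at most $8$, and Ueckerdt, Wood and Yi~\cite{UWY} lowered this to $6$. Extensions to $k$-planar graphs and other beyond planar classes were found by Dujmovi\'c, Morin and Wood~\cite{DMW23} and by Hickingbotham and Wood~\cite{HW}. The following theorem covers these classes in the plane.

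\begin{thm}[{\cite[Theorems 1.2 and 7.4]{HKW}}]\label{thm:HKW}
There is a function $f$ with the following property. If $G$ has a $k$-matching-planar drawing in which no $t$ edges with a common endpoint pairwise cross, then $\rtw(G)\leq f(k,t)$.
\end{thm}

The function obtained in~\cite{HKW} is $2^{2^{\OO(k^3\log^2k)}}$ for fixed $t$, and it grows faster still in $t$. Hendrey, Karol and Wood~\cite[Question 8.1]{HKW} asked whether the row treewidth is bounded by a function of $k$ alone. Since then, Wood~\cite{Wood} has studied the expansion and treewidth of a larger class, and Odak, Rollin and Scheele~\cite{ORS} have bounded the pathwidth of graphs with $2$-layer $k$-matching-planar drawings. We know of no improvement to Theorem~\ref{thm:HKW} itself.

Our main result answers the question, makes the bound linear in $k$, and applies in every surface.

\begin{thm}\label{thm:main}
Every $k$-matching-planar graph has row treewidth at most $120(k+2)$. More generally, if $G$ is $(g,k)$-matching-planar, then
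\begin{enumerate}[(a)]
\item $\rtw(G)\leq 12(g+10)(k+2)$, and
\item $G$ is contained in $H\boxtimes P\boxtimes K_{\max\{g,1\}}$ for a graph $H$ with $\tw(H)\leq 120(k+2)$ and a path $P$.
\end{enumerate}
\end{thm}

Both treewidth bounds are best possible up to a constant factor.

\begin{thm}\label{thm:lower}
\leavevmode
\begin{enumerate}[(a)]
\item The maximum row treewidth of a $(g,k)$-matching-planar graph is $\Theta((g+1)(k+1))$. The same holds for $(g,k)$-planar graphs.
\item For all $k,c\geq1$ there is a $k$-matching-planar graph $G$ such that $\tw(H)\geq k$ whenever $G$ is contained in $H\boxtimes P\boxtimes K_c$ for a path $P$.
\end{enumerate}
\end{thm}

The lower bound in (a) follows directly from work of Dujmovi\'c, Eppstein and Wood~\cite{DEW}. Part (b) marks a difference from $k$-planar graphs. For those, Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW} showed that $\tw(H)$ can be made an absolute constant by letting $c$ depend on $k$.

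\subsection{Applications}

Theorem~\ref{thm:main} and the method behind it improve several other results.

\header{$k$-Planar Graphs}
The best previous bound we know on the row treewidth of $k$-planar graphs is $6(k+1)^2\binom{k+4}{3}-1$, due to Hickingbotham and Wood~\cite{HW}. Theorem~\ref{thm:main} replaces this $\OO(k^5)$ bound by an optimal $\OO(k)$ bound. It also lowers their bound for fan-planar graphs from $1619$ to $360$.

\header{String Graphs}
A \defn{string graph} in a surface is the intersection graph of a finite set of curves in that surface. Karol~\cite{Karol} proved that string graphs of maximum degree $\Delta$ in a fixed surface have bounded row treewidth, with a bound of $2^{\OO(\Delta)}$ in the plane. He conjectured that a polynomial in $\Delta$ suffices in each surface. We obtain a linear bound, which is optimal in $\Delta$ because of $K_{\Delta+1}$.

\begin{thm}\label{thm:string}
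Every string graph of maximum degree at most $\Delta$ in a surface of Euler genus $g$ has row treewidth at most $24(g+10)\Delta$.
\end{thm}

\header{Weak Shallow Minors}
The main tool behind Theorem~\ref{thm:HKW} is a product structure theorem for weak $r$-shallow minors, which are defined in Section~\ref{sec:prelim} and include all $r$-shallow minors. Its bound is exponential in $r$ and in the genus~\cite[Theorem 6.6]{HKW}. Ours is linear in each parameter.

\begin{thm}\label{thm:weak}
If $F$ has Euler genus at most $g$ and $G$ is a weak $r$-shallow minor of $F\boxtimes K_c$, then $\rtw(G)\leq 24(g+10)(2r+1)c$.
\end{thm}

\header{Layered Treewidth and Separators}
Every $n$-vertex graph $G$ satisfies
\begin{equation}\label{eq:ltw}
\ltw(G)\leq\rtw(G)+1\qquad\text{and}\qquad \tw(G)\leq 2\sqrt{\ltw(G)\,n}-1,
\end{equation}
where $\ltw$ denotes layered treewidth; see~\cite{BDJMW} and~\cite[Lemma 10]{DMW17}. So $(g,k)$-matching-planar graphs have layered treewidth $\OO((g+1)(k+1))$ and treewidth $\OO(\sqrt{(g+1)(k+1)n})$. These are the same orders as for $(g,k)$-planar graphs, where they are tight~\cite{DEW}. The bound on layered treewidth in~\cite{HKW} is $2^{\OO(k^3\log^2k)}$ for fixed $t$.

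\header{Layouts, Colourings and Labellings}
The applications of Theorem~\ref{thm:HKW} listed in~\cite[Section 1.3]{HKW} use only a bound on row treewidth or layered treewidth, so they now hold without $t$. With $w:=12(g+10)(k+2)$, every $(g,k)$-matching-planar graph has queue number at most $3\cdot2^w-2$~\cite{DJMMUW}, nonrepetitive chromatic number at most $4^{w+1}$~\cite{DEJWW}, boxicity at most $6w+10$~\cite{SW}, and $s$-strong colouring number at most $(w+1)(2s+1)$~\cite{HeuvelWood}. For fixed $g$ and $k$, the $n$-vertex graphs in the class have an induced-universal graph with $n^{1+o(1)}$ vertices and edges~\cite{DEGJMM,EJM}.

\header{Circular Graphs}
A drawing is \defn{circular} if the vertices lie on a circle and the edges are chords. The treewidth of graphs with circular $k$-matching-planar drawings was shown to be $\OO(k^3\log^2k)$ in~\cite{HKW}. The correct order is linear.

\begin{cor}\label{cor:circular}
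The maximum treewidth of a graph with a circular $k$-matching-planar drawing is between $2k+2$ and $360(k+2)+2$.
\end{cor}

\subsection{Proof Highlights}

The proof of Theorem~\ref{thm:HKW} starts by colouring the edges with few colours so that edges of the same colour do not cross. This is impossible when many edges at one vertex pairwise cross. We use no such colouring. We partition the planarisation of the drawing directly, and build the partition of $G$ at the same time.

\header{Adaptive Tripods}
The proof for planar graphs in~\cite{DJMMUW}, which develops an argument of Pilipczuk and Siebertz~\cite{PS}, uses Sperner's Lemma to remove `tripods' one after another. The three legs of each tripod lie in a fixed breadth-first search tree. We observe that the tree is not needed: the legs may be any paths to the part already removed, they may cross each other, and they may be chosen afresh at each step.

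\header{A Greedy Matching}
When a tripod is removed, we add to a growing matching $M$ a maximal set of edges that meet the tripod. Each later leg follows a shortest path, in a suitable metric, until it first meets an edge with a matched endpoint. It then returns to an earlier tripod along that edge and an edge of $M$. As a result, a tripod meets edges at previously matched vertices only in six short pieces, and the hypothesis on matchings applies directly to these pieces.

\header{Columns}
As in~\cite{DMW23,HW}, vertices of $G$ are grouped according to the tripod that first reaches them. The vertices matched at one tripod number $\OO(k)$ per layer, so they split into $\OO(k)$ `columns' with at most one vertex per layer. Each tripod then interacts with its own columns and with only $\OO(k)$ other parts. These two contributions add rather than multiply, which gives the linear bound.

\subsection{Outline}

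Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:routings} introduces routings, states the Routing Theorem, and proves a lemma for bounding treewidth. Section~\ref{sec:tripods} contains the two topological lemmas. Section~\ref{sec:proof} proves the Routing Theorem, and Section~\ref{sec:together} deduces the results above. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Basics}

Graphs are finite and simple, and a path may consist of one vertex. A set of vertices is \defn{connected} if it induces a connected subgraph. For a set $E$ of edges, $V(E)$ is the set of their endpoints and $\nu(E)$ is the largest size of a matching in $E$. A \defn{vertex cover} of $E$ is a set of vertices containing an endpoint of each edge of $E$. If $M$ is an inclusion-maximal matching in $E$, then $V(M)$ is a vertex cover of $E$.

Let $\cA$ be a family of pairwise disjoint non-empty sets of vertices of a graph $F$. The graph $F/\cA$ is obtained by identifying each $A\in\cA$ to a single vertex, also called $A$, and deleting loops and parallel edges. The sets need not be connected and need not cover $V(F)$.

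\subsection{Treewidth, Minors, and Graph Products}

A \defn{tree decomposition} $(T,\beta)$ of a graph $G$ assigns a \defn{bag} $\beta(t)\subseteq V(G)$ to each node $t$ of a tree $T$, so that each edge lies in some bag and the bags containing any given vertex form a non-empty subtree. The \defn{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree decomposition whose bags have size at most $w+1$. We use two standard facts. The nodes whose bags meet a connected set form a subtree. If this subtree contains both ends of an edge $tt'$ of $T$, then the set meets $\beta(t)\cap\beta(t')$.

A \defn{bramble} is a family of non-empty connected sets, any two of which intersect or are joined by an edge.

\begin{thm}[Seymour and Thomas~\cite{ST}]\label{thm:ST}
If $\tw(G)\geq s+1$, then $G$ has a bramble such that no set of at most $s+1$ vertices meets all its members.
\end{thm}

A \defn{$3$-tree} is a graph built from a triangle by repeatedly adding a vertex whose neighbourhood is a triangle. An $n$-vertex $3$-tree has treewidth at most $3$ and has $3n-6$ edges. So a planar $3$-tree is edge-maximal planar, and in each of its embeddings in the sphere every face is bounded by a triangle.

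In the \defn{strong product} $G_1\boxtimes G_2$, distinct pairs in $V(G_1)\times V(G_2)$ are adjacent if they are equal or adjacent in each coordinate. A \defn{layering} of $G$ is a sequence $(V_0,V_1,\dots)$ of disjoint, possibly empty, sets with union $V(G)$ such that each edge lies within one set or joins consecutive sets. The \defn{layered treewidth} $\ltw(G)$ is the minimum, over all tree decompositions and layerings, of the largest intersection of a bag with a layer.

\begin{obs}[\cite{DJMMUW}]\label{obs:product}
If $G$ has a layering and a partition $\cZ$ of $V(G)$ such that each part has at most $c$ vertices in each layer, then $G$ is contained in $(G/\cZ)\boxtimes P\boxtimes K_c$ for some path $P$.
\end{obs}

Indeed, send each vertex to its part, its layer, and its index within the intersection of the two.

Following~\cite{HKW}, $G$ is a \defn{weak $r$-shallow minor} of a graph $J$ if there are pairwise disjoint non-empty connected sets $\mu(v)\subseteq V(J)$, for $v\in V(G)$, with two properties. First, $\mu(u)$ and $\mu(v)$ are joined by an edge whenever $uv\in E(G)$. Second, each $\mu(v)$ lies within distance $r$ of a single vertex of $J$, where distance is measured in $J$.

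\subsection{Drawings}

The sphere with $a$ handles and $b$ cross-caps has \defn{Euler genus} $2a+b$. The Euler genus of a graph is the least Euler genus of a surface in which it embeds. A connected graph has an embedding attaining this minimum in which every face is an open disc; see~\cite{MT}.

In a \defn{drawing}, vertices are distinct points of a surface, and each edge is a simple curve between its endpoints that contains no other vertex. Two edges have finitely many common points, and a common interior point is a \defn{crossing}. The \defn{planarisation} of a drawing is the embedded graph obtained by putting a new vertex at each crossing and discarding parallel edges.

\section{Routings}\label{sec:routings}

A \defn{routing} of a graph $G$ in a graph $F$ consists of a map $p:V(G)\to V(F)$ and, for each edge $e=uv$ of $G$, a connected set $R_e\subseteq V(F)$ containing $p(u)$ and $p(v)$. We call $R_e$ the \defn{route} of $e$. The map $p$ need not be injective. For $A\subseteq V(F)$, define
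\[
E_A:=\{e\in E(G):R_e\cap A\neq\emptyset\}\qquad\text{and}\qquad \load(A):=\nu(E_A).
\]
Load is monotone under inclusion, and $\load(A\cup B)\leq\load(A)+\load(B)$. A path in $F$ is \defn{$\ell$-light} if its vertex set has load at most $\ell$. Every subpath of an $\ell$-light path is $\ell$-light. A routing is \defn{$\ell$-light} if, for each edge $e$ and all $x,y\in R_e$ (possibly equal), there is an $\ell$-light path in $F$ from $x$ to $y$. This path is allowed to leave $R_e$.

All our upper bounds come from the following theorem.

\begin{thm}[Routing Theorem]\label{thm:routing}
Let $g\geq0$ and $\ell\geq1$ be integers. If $G$ has an $\ell$-light routing in a graph of Euler genus at most $g$, then
\begin{enumerate}[(a)]
\item $\rtw(G)\leq 12(g+10)\ell$, and
\item $G$ is contained in $H\boxtimes P\boxtimes K_{\max\{g,1\}}$ for a graph $H$ with $\tw(H)\leq120\ell$ and a path $P$.
\end{enumerate}
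\end{thm}

The next lemma will bound the treewidth of $H$. It lets us choose a vertex cover separately at each vertex of the host graph, with no consistency between the choices. It is in the spirit of the relation between treewidth and maximum matching width~\cite{JST}. Odak, Rollin and Scheele~\cite{ORS} deal with the same consistency issue by using the canonical covers of~\cite{JST}; we use brambles.

\begin{lem}[Cover Lemma]\label{lem:cover}
Suppose that $H$ has a routing in $J$. For each $x\in V(J)$, let $S_x\subseteq V(H)$ be a vertex cover of the edges of $H$ whose routes contain $x$. Let $(T,\beta)$ be a tree decomposition of $J$, and let $S(t):=\bigcup_{x\in\beta(t)}S_x$ for $t\in V(T)$. Then $\tw(H)\leq\max_t|S(t)|$.
\end{lem}

\begin{proof}
Let $q:V(H)\to V(J)$ be the vertex map of the routing, and let $s:=\max_t|S(t)|$. Suppose that $\tw(H)\geq s+1$, and let $\cB$ be a bramble as in Theorem~\ref{thm:ST}. For $B\in\cB$, let $R(B)$ be the union of $q(B)$ and the routes of the edges of $H[B]$. This set is connected in $J$, so the nodes whose bags meet it form a non-empty subtree $T(B)$ of $T$.

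For each node $t$, choose $B_t\in\cB$ disjoint from $S(t)$. We claim that $t\notin V(T(B_t))$. No edge of $H[B_t]$ has a route meeting $\beta(t)$, since $S(t)$ covers all such edges. Suppose that $q(v)\in\beta(t)$ for some $v\in B_t$. Then the route of every edge at $v$ meets $\beta(t)$, so every neighbour of $v$ is in $S(t)$. Hence $B_t=\{v\}$, and every member of $\cB$ meets $S(t)\cup\{v\}$. This set has size at most $s+1$, contrary to the choice of $\cB$. The claim follows.

Let each node $t$ select the first edge of the path in $T$ from $t$ to $T(B_t)$. Since $T$ has more nodes than edges, some edge $tt'$ is selected by both its ends. Then $T(B_t)$ lies in the component of $T-tt'$ containing $t'$, and $T(B_{t'})$ lies in the other component. In particular $B_t\cap B_{t'}=\emptyset$, so $H$ has an edge $vv'$ with $v\in B_t$ and $v'\in B_{t'}$. The route of $vv'$ contains $q(v)$ and $q(v')$, so it meets bags on both sides of $tt'$. It therefore contains a vertex $x\in\beta(t)\cap\beta(t')$. Now $v$ or $v'$ lies in $S_x\subseteq S(t)\cap S(t')$. This is impossible, since $v\notin S(t)$ and $v'\notin S(t')$.
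\end{proof}

\section{Adaptive Tripods}\label{sec:tripods}

This section adapts two known arguments about paths in a spanning tree to arbitrary families of paths. The first cuts a surface into discs; for versions with a spanning tree see~\cite{Eppstein,DJMMUW}.

\begin{lem}\label{lem:genus}
Let $F$ be a connected graph of Euler genus at most $g$, and let $\rho\in V(F)$. For each $x\in V(F)$, let $D_x$ be a path from $x$ to $\rho$. Then there is a non-empty set $X$ of at most $\max\{2g,1\}$ vertices such that $F/\{A\}$ is planar, where $A:=\bigcup_{x\in X}V(D_x)$.
\end{lem}

\begin{proof}
If $F$ is planar, take $X:=\{\rho\}$. Otherwise embed $F$ in a surface $\Sigma$ of Euler genus $h$, where $1\leq h\leq g$, so that all faces are open discs. Let $f$ be the number of faces, and let $\cC$ be the cycle space of $F$ over $\mathbb{F}_2$. For a set $S$ of faces, let $\partial S\in\cC$ be the set of edges that have a face of $S$ on exactly one side. The map $\partial$ is linear. Since the dual graph is connected, $\partial S=\emptyset$ only if $S$ is empty or contains every face. So the image $\cB$ of $\partial$ has dimension $f-1$, and Euler's formula gives
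\[
\dim(\cC/\cB)=(|E(F)|-|V(F)|+1)-(f-1)=h.
\]

For each edge $e=xy$, let $z_e:=E(D_x)+\{e\}+E(D_y)\in\cC$. Every cycle is the sum of $z_e$ over its edges $e$, because each $E(D_x)$ occurs twice in this sum. So there are $h$ edges whose vectors $z_e$ span $\cC/\cB$. Let $X$ be the set of their endpoints. Let $Y$ be the union of these $h$ edges and the paths $D_x$ with $x\in X$. Then $Y$ is connected and $V(Y)=A$.

Call the components of $\Sigma\setminus Y$ \defn{regions}, and let $f_Y$ be their number. The natural map from the cycle space of $Y$ to $\cC/\cB$ is onto. Its kernel consists of the sets $\partial S$ contained in $E(Y)$. We have $\partial S\subseteq E(Y)$ exactly when, for each region, $S$ contains all or none of the faces in that region. So the kernel has dimension $f_Y-1$. Thus $|E(Y)|-|V(Y)|+1=h+f_Y-1$, that is,
\[
|V(Y)|-|E(Y)|+f_Y=2-h.
\]
It follows that the Euler characteristics of the regions sum to $f_Y$. Each region is the interior of a compact connected surface with non-empty boundary. Its Euler characteristic is therefore at most $1$, with equality only for a disc. So every region is an open disc.

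Collapsing $Y$ to a point now turns $\Sigma$ into a union of spheres that share only this point. Hence $F/\{A\}$ is a union of planar graphs that share only the vertex $A$, and so is planar.
\end{proof}

Let $\cA$ be a non-empty family of pairwise disjoint non-empty sets of vertices of $F$. Say that $\cA$ is \defn{stacked} if there is a planar graph $L$, obtained from $F/\cA$ by adding two new vertices $a',a''$ and some edges, in which $\cA\cup\{a',a''\}$ induces a $3$-tree. Two facts are immediate:
\begin{itemize}
\item if $F/\{A\}$ is planar, then $\{A\}$ is stacked (add the triangle $Aa'a''$);
\item if a partition $\cA$ of $V(F)$ is stacked, then $\tw(F/\cA)\leq3$.
\end{itemize}

The next lemma is the tripod step of~\cite{DJMMUW}, with no assumption on the legs.

\begin{lem}[Tripod Lemma]\label{lem:tripod}
Let $\cA$ be a stacked family in $F$ whose union $U$ is not all of $V(F)$. For each $x\in V(F)\setminus U$, let $Q_x$ be a path in $F$ that starts at $x$ and has its last vertex, and no other, in $U$. Then there is a set $X\subseteq V(F)\setminus U$ with $1\leq|X|\leq3$ such that $\cA\cup\{A\}$ is stacked, where $A:=\bigcup_{x\in X}V(Q_x)\setminus U$.
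\end{lem}

\begin{proof}
Let $L$ be as in the definition, and let $K$ be the $3$-tree induced by $\cA\cup\{a',a''\}$. Add edges to $L$ until it is edge-maximal planar. No edge is added within $V(K)$, since $K$ is already edge-maximal planar. Embed $L$ in the sphere, so that all its faces are triangles.

Since $U\neq V(F)$, some face of $K$ contains a vertex of $L$. Let $a_1a_2a_3$ be the triangle bounding this face, and let $I\subseteq V(F)\setminus U$ be the set of vertices inside it. For $x\in I$, the path $Q_x$ gives a path in $L$ that meets $K$ only at its last vertex. So its other vertices lie in $I$, and its last vertex is some $a_i$. Give $x$ the colour $i$. Also give each $a_i$ the colour $i$.

By Sperner's Lemma, some face of $L$ inside $a_1a_2a_3$ has corners of all three colours. Let $X$ be the set of its corners that lie in $I$. Since $I\neq\emptyset$, this face is not bounded by $a_1a_2a_3$, so $X\neq\emptyset$. The set $A$ is contained in $I$, and it is connected in $L$ because $X$ is a clique of $L$. Each $a_i$ has a neighbour in $A$. Indeed, either the corner of colour $i$ is a vertex $x\in X$, and then $Q_x$ ends at $a_i$, or it is $a_i$ itself, which is adjacent to every vertex of $X$. No other vertex of $K$ has a neighbour in $I$.

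Contract $A$ in $L$. The resulting graph is planar and contains $F/(\cA\cup\{A\})$. In it, $V(K)\cup\{A\}$ induces the $3$-tree obtained from $K$ by joining $A$ to $a_1,a_2,a_3$.
\end{proof}

\section{Proof of the Routing Theorem}\label{sec:proof}

Fix an $\ell$-light routing of $G$ in a graph $F$ of Euler genus at most $g$. In this section, `light' means `$\ell$-light'. We show that for every integer $c\geq1$, the graph $G$ is contained in $H\boxtimes P\boxtimes K_c$ for a path $P$ and a graph $H$ with
\begin{equation}\label{eq:goal}
\tw(H)\leq 90\ell+\max\{30\ell,s_0\},\qquad\text{where } s_0:=\left\lceil\frac{6\ell\max\{2g,1\}}{c}\right\rceil.
\end{equation}
Taking $c=1$ gives Theorem~\ref{thm:routing}(a). Taking $c=\max\{g,1\}$ gives $s_0\leq12\ell$, and hence Theorem~\ref{thm:routing}(b).

We may assume that $G$ is connected and has an edge, since components can be treated separately by taking the disjoint union of their graphs $H$. Delete from $F$ every vertex and edge that is on no light path. Each vertex of a route survives. So does each edge $xy$ of $F$ with both ends in one route: $x$ and $y$ lie on a common light path, so $\load(\{x,y\})\leq\ell$. Thus we still have a light routing. All routes lie in one component of $F$, and we discard the others. Now $F$ is connected, and each of its vertices and edges forms a light path.

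\subsection{The Layering}

Let $F^*$ be the graph on $V(F)$ in which distinct vertices are adjacent if they are the ends of a light path. It contains $F$, so it is connected. Each route, and the vertex set of each light path, is a clique in $F^*$. Fix $\rho\in V(F)$, and define
\[
\lambda(x):=\dist_{F^*}(\rho,x)\qquad\text{and}\qquad V_i:=\{v\in V(G):\lambda(p(v))=i\}.
\]
Since routes are cliques in $F^*$, the sequence $(V_0,V_1,\dots)$ is a layering of $G$.

\begin{claim}\label{claim:descent}
For each $x\in V(F)$ there is a path $D_x$ in $F$ from $x$ to $\rho$ such that $\lambda\leq\lambda(x)$ on $D_x$, and for each $i\leq\lambda(x)$, the vertices $y$ of $D_x$ with $\lambda(y)=i$ form a light subpath.
\end{claim}

\begin{proof}
We use induction on $i:=\lambda(x)$. For $i=0$, take the one-vertex path. For $i\geq1$, there is a light path $Q$ from $x$ to a vertex $y$ with $\lambda(y)=i-1$. In $F^*$, every vertex of $Q$ is within distance $1$ of both $x$ and $y$, so $\lambda$ takes only the values $i$ and $i-1$ on $Q$. Let $z$ be the first vertex of $Q$ with $\lambda(z)=i-1$. Follow $Q$ from $x$ to $z$, and then follow $D_z$.
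\end{proof}

Fix these paths $D_x$, and call them \defn{descents}. Different descents may intersect in any way.

\begin{claim}\label{claim:spread}
If $B\subseteq V(F)$ is covered by at most $m$ descents and $N\subseteq E_B$ is a matching, then $|V(N)\cap V_i|\leq6m\ell$ for each $i$.
\end{claim}

\begin{proof}
Let $e\in N$ have an endpoint $v\in V_i$. The route $R_e$ is a clique in $F^*$ containing $p(v)$, so $\lambda$ takes values in $\{i-1,i,i+1\}$ on $R_e$. The vertices of $B$ with these values are covered by at most $3m$ light paths, and $R_e$ meets one of them. So $N$ has at most $3m\ell$ such edges $e$, each with two endpoints.
\end{proof}

\subsection{The Tripods and the Matching}

We construct disjoint non-empty sets $A_0,A_1,\dots$ of vertices of $F$, and matchings $M_0,M_1,\dots$ in $G$. Write
\[
U_j:=A_0\cup\dots\cup A_{j-1}\qquad\text{and}\qquad W_j:=V(M_0\cup\dots\cup M_{j-1}).
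\]
Once $A_j$ has been chosen, we always let
\begin{equation}\label{eq:Mj}
M_j\text{ be an inclusion-maximal matching in }\{e\in E_{A_j}:e\text{ has no endpoint in }W_j\}.
\end{equation}
The set $A_j$ will be the disjoint union of a \defn{body} $B_j$ and a \defn{foot} $C_j$, either of which may be empty, such that:
\begin{enumerate}[(P1)]
\item the family $\{A_0,\dots,A_j\}$ is stacked;
\item $B_j$ is covered by at most three descents if $j\geq1$, and by at most $\max\{2g,1\}$ descents if $j=0$;
\item no edge of $E_{B_j}$ has an endpoint in $W_j$;
\item $\load(C_j)\leq6\ell$, and $C_0=\emptyset$.
\end{enumerate}

Let $A_0$ be the set given by Lemma~\ref{lem:genus} applied to the descents, and put $B_0:=A_0$ and $C_0:=\emptyset$. Then $\rho\in A_0$, and (P1)--(P4) hold since $W_0=\emptyset$.

Now let $j\geq1$, and suppose that $U_j\neq V(F)$. Call a vertex of $F$ \defn{blocked} if it lies in $U_j$ or in the route of an edge with an endpoint in $W_j$.

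\begin{claim}\label{claim:blocked}
From each blocked vertex $y$ there is a walk to $U_j$ whose vertex set has load at most $2\ell$.
\end{claim}

\begin{proof}
If $y\in U_j$, take the one-vertex walk. Otherwise $y\in R_e$ for an edge $e$ with an endpoint $w\in W_j$. This vertex $w$ is an endpoint of an edge $f\in M_i$ with $i<j$, and by~\eqref{eq:Mj} the route $R_f$ contains a vertex $a\in A_i$. Since $y,p(w)\in R_e$ and $p(w),a\in R_f$, there are light paths from $y$ to $p(w)$ and from $p(w)$ to $a$. Concatenate them.
\end{proof}

For each $x\in V(F)\setminus U_j$, follow $D_x$ to its first blocked vertex $y$, which exists because $\rho$ is blocked. Let $B(x)$ be the set of vertices of $D_x$ strictly before $y$. Continue from $y$ along the walk from Claim~\ref{claim:blocked}, and let $C(x)$ be the vertex set of that walk. We obtain a walk from $x$ to $U_j$. So there is a path $Q_x$ that starts at $x$, has only its last vertex in $U_j$, and satisfies $V(Q_x)\subseteq B(x)\cup C(x)$.

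Apply the Tripod Lemma to $\{A_0,\dots,A_{j-1}\}$ and these paths. Let $X$ and $A_j$ be the resulting sets, and define
\[
B_j:=A_j\cap\bigcup_{x\in X}B(x)\qquad\text{and}\qquad C_j:=A_j\setminus B_j\subseteq\bigcup_{x\in X}C(x).
\]
Property (P1) is the conclusion of the Tripod Lemma. Properties (P2) and (P4) hold since $|X|\leq3$. Property (P3) holds since no vertex of $B_j$ is blocked.

Each $A_j$ is non-empty, so the construction ends with a partition $\cA=\{A_0,\dots,A_n\}$ of $V(F)$. By (P1), the graph $J:=F/\cA$ has treewidth at most $3$. By~\eqref{eq:Mj}, the set $M:=M_0\cup\dots\cup M_n$ is a matching.

\subsection{The Columns}

Let $M_j':=M_j\setminus E_{C_j}$, so that $M'_j\subseteq E_{B_j}$. For $j\geq1$, Claim~\ref{claim:spread} and (P2) show that $V(M_j')$ has at most $18\ell$ vertices in each layer. Partition it into at most $18\ell$ non-empty sets, each with at most one vertex in each layer. Similarly, $V(M_0')$ has at most $6\ell\max\{2g,1\}$ vertices in each layer. Partition it into at most $s_0$ non-empty sets, each with at most $c$ vertices in each layer. In both cases we call these sets the \defn{columns} of $A_j$.

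Let $\cZ$ be the partition of $V(G)$ consisting of all the columns, together with a singleton for each vertex in no column. Let $H:=G/\cZ$. By Observation~\ref{obs:product}, $G$ is contained in $H\boxtimes P\boxtimes K_c$ for some path $P$. It remains to bound $\tw(H)$.

For each $j$, extend the matching $M\cap E_{C_j}$ to an inclusion-maximal matching $N_j$ in $E_{C_j}$. By (P4), $|N_j|\leq6\ell$ and $N_0=\emptyset$. Define
\[
Y_j:=V(M'_j)\cup V(N_j)\qquad\text{and}\qquad S_j:=\{Z\in\cZ:Z\cap Y_j\neq\emptyset\}.
\]
Each member of $S_j$ is a column of $A_j$ or contains a vertex of $V(N_j)$. Hence
\begin{equation}\label{eq:Sj}
|S_0|\leq s_0\qquad\text{and}\qquad |S_j|\leq18\ell+12\ell=30\ell\quad\text{for }j\geq1.
\end{equation}

\begin{claim}\label{claim:Y}
Every edge $e\in E_{A_j}$ has an endpoint in $Y_j$. If moreover $e\in M$, then both endpoints of $e$ are in $Y_j$.
\end{claim}

\begin{proof}
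If $e\in E_{C_j}$, then both statements follow from the choice of $N_j$. Otherwise $e\in E_{B_j}$, so $e$ has no endpoint in $W_j$ by (P3). By the maximality in~\eqref{eq:Mj}, $e$ has an endpoint in $V(M_j)$. If $e\in M$, this forces $e\in M_j$, since $M$ is a matching. Finally, $M_j\setminus M_j'\subseteq M\cap E_{C_j}\subseteq N_j$, so $V(M_j)\subseteq Y_j$.
\end{proof}

We now route $H$ in $J$. Define a map $q:\cZ\to\cA$ and sets $T_v\subseteq V(F)$, for $v\in V(G)$, as follows.
\begin{itemize}
\item If $Z$ is a column of $A_j$, let $q(Z):=A_j$. For $v\in Z$, let $T_v$ be the route of the edge of $M_j'$ incident to $v$.
\item If $v$ is in no column, let $q(\{v\})$ be the member of $\cA$ containing $p(v)$, and let $T_v:=\{p(v)\}$.
\end{itemize}
In both cases, for $v\in Z$, the set $T_v$ is connected in $F$, contains $p(v)$, and meets $q(Z)$. For each edge $ZZ'$ of $H$, choose an edge $uv$ of $G$ with $u\in Z$ and $v\in Z'$. Let the route of $ZZ'$ be the set of members of $\cA$ that meet $T_u\cup R_{uv}\cup T_v$. This union is connected in $F$, so the route is connected in $J$. It contains $q(Z)$ and $q(Z')$. Thus we have a routing of $H$ in $J$.

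\begin{claim}\label{claim:cover}
$S_j$ is a vertex cover of the edges of $H$ whose routes contain $A_j$.
\end{claim}

\begin{proof}
Let $ZZ'$ be such an edge, and let $uv$ be the edge of $G$ chosen for it. If $R_{uv}$ meets $A_j$, then $u$ or $v$ is in $Y_j$ by Claim~\ref{claim:Y}. Otherwise we may assume that $T_u$ meets $A_j$. Since $p(u)\in R_{uv}$, we have $T_u\neq\{p(u)\}$. So $T_u$ is the route of an edge of $M$ incident to $u$. This edge lies in $E_{A_j}$, so $u\in Y_j$ by the second part of Claim~\ref{claim:Y}. In either case $Z$ or $Z'$ is in $S_j$.
\end{proof}

Take a tree decomposition of $J$ with bags of size at most $4$. Each bag contains at most one member of $\cA$ with index $0$. By Claim~\ref{claim:cover}, the Cover Lemma and~\eqref{eq:Sj},
\[
\tw(H)\leq3\cdot30\ell+\max\{30\ell,s_0\}.
\]
This is~\eqref{eq:goal}, and Theorem~\ref{thm:routing} is proved.\qed

\section{Putting It All Together}\label{sec:together}

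\subsection{Upper Bounds}

To apply the Routing Theorem, we exhibit a light routing in each setting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the planarisation of a $(g,k)$-matching-planar drawing of $G$. It has Euler genus at most $g$. Let $p(v):=v$, and let $R_e$ be the set of vertices of $F$ on the curve $e$. If $R_f$ meets $R_e$, then $f$ shares an endpoint with $e$ or crosses $e$. A matching contains at most two edges that share an endpoint with $e$, and at most $k$ further edges that cross $e$. So $\load(R_e)\leq k+2$. Any two vertices of $R_e$ are joined by a path within $R_e$, so the routing is $(k+2)$-light. Apply Theorem~\ref{thm:routing}.
\end{proof}

This proof uses the hypothesis only for edges that cross $e$ and share no endpoint with $e$. So Theorem~\ref{thm:main} also holds for drawings with no $(k+1,1)$-grid with distinct vertices, in the terminology of~\cite{AFPS}.

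\begin{proof}[Proof of Theorem~\ref{thm:string}]
Let $G$ be the string graph. We may assume that $\Delta\geq1$, and that the curves are simple and have finitely many intersection points (see~\cite[Section 2]{Karol}). Let $F$ be the embedded graph formed by the curves, with vertices at their ends and intersection points. Let $X_v$ be the set of vertices of $F$ on the curve of $v$. Choose $p(v)\in X_v$, and put $R_{uv}:=X_u\cup X_v$ for $uv\in E(G)$. This set is connected.

An edge whose route meets $R_{uv}$ has an endpoint whose curve meets the curve of $u$ or of $v$. This endpoint is $u$, $v$, or a neighbour of one of them, and there are at most $2\Delta$ such vertices. So $\load(R_{uv})\leq2\Delta$, and the routing is $2\Delta$-light. Apply Theorem~\ref{thm:routing}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let the sets $\mu(v)$ witness that $G$ is a weak $r$-shallow minor of $F\boxtimes K_c$, and let $X_v$ be the projection of $\mu(v)$ to $F$. Each $X_v$ is connected, and any two of its vertices are at distance at most $2r$ in $F$. Each vertex of $F$ lies in at most $c$ of these sets. Choose $p(v)\in X_v$, and put $R_{uv}:=X_u\cup X_v$ for $uv\in E(G)$. The sets $X_u$ and $X_v$ intersect or are joined by an edge. So $R_{uv}$ is connected, and any two of its vertices are joined in $F$ by a path $Q$ with at most $4r+2$ vertices.

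There are at most $(4r+2)c$ vertices $w$ of $G$ such that $X_w$ meets $Q$, and they form a vertex cover of $E_{V(Q)}$. So the routing is $(4r+2)c$-light. Apply Theorem~\ref{thm:routing}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circular}]
Given a circular $k$-matching-planar drawing of $G$, add a vertex outside the circle and join it to every vertex by uncrossed curves. By Theorem~\ref{thm:main}, the new graph is contained in $H\boxtimes P$ with $\tw(H)\leq120(k+2)$. As it has a vertex adjacent to all others, it uses at most three vertices of $P$. So $\tw(G)\leq3(\tw(H)+1)-1\leq360(k+2)+2$.

For the lower bound, take a circular drawing of $K_{2k+3}$, which has treewidth $2k+2$. The edges crossing a given edge use only the other $2k+1$ vertices, so they contain no matching of size $k+1$.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
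Every $(g,k)$-planar graph is $(g,k)$-matching-planar, so Theorem~\ref{thm:main} gives the upper bound for both classes. Dujmovi\'c, Eppstein and Wood~\cite{DEW} showed that, for all $g$ and $k$, there are $n$-vertex $(g,k)$-planar graphs with $n$ arbitrarily large and treewidth $\Omega(\sqrt{(g+1)(k+1)n})$. By~\eqref{eq:ltw}, these graphs have row treewidth $\Omega((g+1)(k+1))$.
\end{proof}

Closures of trees are standard examples for lower bounds on partitions; see~\cite{UTW}, for instance. What we need to check is that they have $k$-matching-planar drawings.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $T$ be the rooted tree in which each vertex of depth less than $k$ has $3ck+1$ children, and the vertices of depth $k$ are leaves. We count each vertex as an ancestor of itself. Let $G$ be the graph on $V(T)$ in which distinct vertices are adjacent if one is an ancestor of the other.

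Draw $T$ in the plane without crossings. Draw each edge $uv$ of $G$, in general position, within a thin neighbourhood of the $uv$-path of $T$. Choose the neighbourhoods so thin that two edges can cross only if their paths share a vertex. Suppose that $u'v'$ crosses $uv$, where $u$ is an ancestor of $v$ and $u'$ is an ancestor of $v'$. A common vertex of the two paths is a descendant of $u'$ and an ancestor of $v$. So $u'$ is an ancestor of $v$ that is not a leaf. There are at most $k$ such vertices, and they cover all the edges that cross $uv$. Thus the drawing is $k$-matching-planar.

Now suppose that $G$ is a subgraph of $H\boxtimes P\boxtimes K_c$. The root is adjacent to all other vertices, so $G$ uses at most three vertices of $P$. Hence at most $3c$ vertices of $G$ project to any one vertex of $H$. Starting from the root $v_0$, we choose a downward path $v_0,\dots,v_k$ in $T$ whose vertices have distinct projections. This is possible because, for $i<k$, at most $3ck$ vertices share a projection with one of $v_0,\dots,v_i$, while $v_i$ has $3ck+1$ children. These $k+1$ vertices form a clique in $G$. So $H$ contains $K_{k+1}$, and $\tw(H)\geq k$.
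\end{proof}

\section{Open Problems}\label{sec:open}

The maximum row treewidth of a $k$-matching-planar graph lies between $k$ and $120(k+2)$. We have not tried to optimise the constant.

\begin{question}
What is the best constant in this linear bound? Is it smaller for $k$-planar graphs?
\end{question}

The genus of the host graph enters our proof only through Section~\ref{sec:tripods}. It cannot be replaced by row treewidth, since weak $1$-shallow minors of graphs of row treewidth $2$ have unbounded row treewidth~\cite[Corollary 6.5]{HKW}. An intermediate case remains.

\begin{question}
Fix a graph $X$ that becomes planar after deleting one vertex. Does every graph with an $\ell$-light routing in an $X$-minor-free graph have row treewidth $\OO_X(\ell)$?
\end{question}

Finally, Hendrey, Karol and Wood~\cite[Section 8]{HKW} noted that their question on row treewidth would follow from a positive answer to the redrawing problem below. Our proof never changes the drawing, and it does not settle this problem.

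\begin{question}[\cite{HKW}]
Is there a function $f$ such that every $k$-matching-planar graph has an $f(k)$-matching-planar drawing in which any two edges have at most one common point?
\end{question}

\end{document}
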